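\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\WJ}{W^J_{\max}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Poisson structures on flag varieties]{A short proof of the Goodearl--Yakimov theorem on Poisson structures on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodearl and Yakimov determined the torus orbits of symplectic leaves of the standard Poisson structure on a complex flag variety $G/P$, together with their closures. When $P$ has abelian unipotent radical, they also showed that each orbit of the Levi factor is a union of leaves and a Poisson quotient of that factor. All three results are proved here directly from the basic structure theory of reductive groups. The first comes from a comparison of two annihilators in a cotangent space of $G/B$, and the second from the multiplication rule for Bruhat cells. For the third, an identity valid for abelian nilradicals replaces the original root computations by a short induction. No Drinfeld double, rank formula or classification of Levi orbits is used.
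\end{abstract}

\maketitle

\section*{Introduction}

\para{0.1}
Throughout, $G$ is a connected complex reductive group, $B^\pm=HU^\pm$ are opposite Borel subgroups, and $H$ is their common maximal torus. We write $\Delta\supset\Delta^+\supseteq\Gamma$ for the roots, the positive roots and the simple roots. A subset $J\subseteq\Gamma$ determines opposite parabolic subgroups $P_J^\pm=L_JU_J^\pm\supseteq B^\pm$. Their Levi factor $L_J\supseteq H$ has root system $\Delta_J$, with positive part $\Delta_J^+$. The Lie algebras of $G$, $H$, $B^\pm$, $U^\pm$, $P_J^\pm$, $U_J^\pm$ are $\g$, $\h$, $\bb^\pm$, $\n^\pm$, $\p_J^\pm$, $\n_J^\pm$.

\para{0.2}
Let $\langle\,,\rangle$ be any nondegenerate invariant symmetric form on $\g$. For $\alpha\in\Delta^+$ choose root vectors $e_\alpha\in\g_\alpha$ and $f_\alpha\in\g_{-\alpha}$ with $\langle e_\alpha,f_\alpha\rangle=1$, and put
\[
r_J=\sum_{\alpha\in\Delta_J^+}e_\alpha\wedge f_\alpha,\qquad r=r_\Gamma .
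\]
Thus $r$ is the $r$-matrix of \cite[(0.1)]{GY}, with the scalars absorbed into the root vectors. The standard Poisson structure on $G$ is $\pi_G=r^L-r^R$, where the superscripts indicate left and right invariant extension. It restricts to the standard structure $\pi_{L_J}=r_J^L-r_J^R$ on $L_J$. It also descends to $G/P_J^+$, where it becomes
\[
\pi_J=-\chi(r).
\]
Here $\chi(\xi)_x=\xi.x=\frac{d}{dt}\big|_{t=0}\exp(t\xi)x$ for $\xi\in\g$, and $\chi$ is extended to $\wedge^2\g$. Since $H$ fixes $r$, it preserves $\pi_J$ and permutes the symplectic leaves. The structure $\pi_\emptyset$ on $G/B^+$ is written $\pi$.

\para{0.3}
The purpose of this paper is to give a short, self-contained proof of the main theorem of Goodearl and Yakimov \cite{GY} on the geometry of $\pi_J$. Its statement involves the Weyl group $W$ with its Bruhat order, the Weyl group $W_J$ of $L_J$, and the set $\WJ$ of longest elements of the cosets in $W/W_J$. A dot marks a representative in the normalizer of $H$. For $v,w\in W$ let
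\[
x_w=wB^+\in G/B^+,\qquad C^v=B^-x_v,\qquad C_w=B^+x_w,\qquad \cB_{v,w}=C^v\cap C_w .
\]
Let $\mu:G/B^+\to G/P_J^+$ be the projection, and define
\[
\Omega^J=\{(v,w)\in\WJ\times W\mid v\le w\},\qquad
\cS^J_{v,w}=\mu(\cB_{v,w})\quad\text{for }(v,w)\in\Omega^J .
\]
These are the strata of Lusztig \cite{Lus}. In \cite{GY}, $\cS^J_{v,w}$ is defined as the image in $G/P_J^+$ of $(U^-\cap vU^-v^{-1})\dot v\cap B^+wB^+$. This is the same set, because $C^v=(U^-\cap vU^-v^{-1})x_v$.

\para{0.4}
We prove the following result, which is \cite[Theorem 0.4]{GY}.

\begin{stmt}{Theorem}
\textup{(i)} The map $(v,w)\mapsto\cS^J_{v,w}$ is a bijection from the finite set $\Omega^J$ to the set of $H$-orbits of symplectic leaves of $(G/P_J^+,\pi_J)$. Each $\cS^J_{v,w}$ is smooth, irreducible and locally closed, and $\mu:\cB_{v,w}\to\cS^J_{v,w}$ is an isomorphism of varieties. For $J=\emptyset$, the orbits of leaves are the $\cB_{v,w}$ with $v\le w$.

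\textup{(ii)} The Zariski closure of $\cS^J_{v,w}$ is the union of those $\cS^J_{v',w'}$, $(v',w')\in\Omega^J$, for which
\begin{equation}
v\le v'z\quad\text{and}\quad w'z\le w\qquad\text{for some }z\in W_J. \tag{0.1}
\end{equation}

\textup{(iii)} Suppose that $U_J^+$ is abelian. Then every $L_J$-orbit in $G/P_J^+$ is a complete Poisson subvariety. It contains a point $x$ for which the orbit map $l\mapsto lx$ is Poisson, and so it is a quotient of $(L_J,\pi_{L_J})$.
\end{stmt}

Our proof of (iii) also yields the sharper statement \cite[Theorem 4.6]{GY}, that $\pi_J$ vanishes at the base points of Richardson, R\"ohrle and Steinberg \cite{RRS}; see Theorem 3.2.

\para{0.5}
Part (i) has several known proofs. The first one in \cite{GY} uses Drinfeld's theory of Poisson homogeneous spaces and a classification of double cosets in $G\times G$, both in the form given in \cite{BGY}. The second uses weak splittings, a method developed further in \cite{Y2}. Evens and Lu \cite{EL}, Lu and Yakimov \cite{LY}, and Lu and Mouquin \cite{LM} treat flag varieties within general theories that compute the rank of a Poisson structure along intersections of orbits. As in \cite{EL,LM}, we show that the Hamiltonian directions and the torus directions together span the tangent space of each stratum. On $G/B^+$ this needs no rank computation: after passing to annihilators, it is the fact that a nilpotent element of a Borel subalgebra lies in its nilradical. The passage from $G/B^+$ to $G/P_J^+$ is the one suggested in \cite[Remark 1.7]{GY}.

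Part (ii) was derived in \cite{GY} from closure relations of Springer's type \cite{Sp} in a homogeneous space of $G\times G$. Rietsch \cite{Rie} independently found the closures by projecting from $G/B^+$; see also \cite[Proposition 3.6]{KLS}. Her proof runs an iterative reduction in the fibers of $\mu$ and ends with a different criterion, whose combinatorial equivalence with (0.1) she attributes to He. We borrow her starting point. A suitable choice of coset representative then gives (0.1) in one step.

\para{0.6}
The largest saving is in part (iii). The proof in \cite[\S\S4.3--4.10]{GY} takes orbit representatives from the classification in \cite{RRS}, conjugates the $r$-matrix by them, and examines the result root by root. Casbi, Masoomi and Yakimov \cite{CMY} later described the zero locus of the standard Poisson structure in terms of products of projective lines, and related it to Kostant's cascade of roots; see also \cite{GaY}. That description relies on part (i) and on a formula for the corank. We use instead the identity
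\[
\sum_{\alpha\in\Delta^+}\alpha(h)\,\chi(e_\alpha)\wedge\chi(f_\alpha)=0\qquad(h\in\h),
\]
which has a one-line proof when $U_J^+$ is abelian. Two instances of it are known: \cite[Proposition 4.2(i)]{GY}, and an identity on Grassmannians checked in coordinates by Yakimov \cite[\S2]{Y1}. Taking for $h$ the coroot of the highest root reduces the required vanishing of $\pi_J$ to the same statement for a smaller group.

What we contribute is the proof of Proposition 1.2, the argument of \S2.2, and the above identity with its use in \S3.6. Lemmas 1.3 and 1.4 and Theorem 3.2(c) are classical, but we prove them too. We assume only textbook material on root systems, the Bruhat decomposition and Bruhat order, Borel's fixed point theorem, and compact real forms.

\para{0.7}
We end with our conventions on leaves. For a holomorphic Poisson structure $\Pi$, put $\Pi^\sharp(\xi)=\Pi(\xi,\cdot)$. The leaf through $x$ consists of the points reached from $x$ by finitely many integral curves of local Hamiltonian vector fields. Its tangent space at $x$ is $\im\Pi_x^\sharp$. A subvariety is a \emph{complete Poisson subvariety} if it is a union of leaves. The following remark will be used twice.

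\smallskip
\noindent$(*)$ \emph{If a Poisson manifold is partitioned into submanifolds $S$ such that $\im\Pi_x^\sharp\subseteq T_xS$ for all $S$ and all $x\in S$, then every $S$ is a union of leaves.}
\smallskip

\noindent Indeed, let $c(t)$ be an integral curve of a Hamiltonian vector field. The field is tangent to every piece. By uniqueness of integral curves, the piece containing $c(t)$ is locally constant in $t$, hence constant.

\section*{1. Torus orbits of symplectic leaves via conormal spaces}

\para{1.1}
We begin by writing $\pi_J$ as a linear map. For $x=gP_J^+$ let $\p_x=\Ad_g\p_J^+$ and $\n_x=\Ad_g\n_J^+=\p_x^\perp$. Then $T_x(G/P_J^+)=\g/\p_x$, and the invariant form identifies the cotangent space with $\n_x$. The form also turns each $a\in\wedge^2\g$ into a skew form on $\g$, by the rule
\[
(e\wedge f)(\xi,\eta)=\langle e,\xi\rangle\langle f,\eta\rangle-\langle f,\xi\rangle\langle e,\eta\rangle .
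\]
With these identifications, \emph{$\chi(a)_x$ is the restriction of $a$ to $\n_x$}.

Decompose $\xi\in\g$ as $\xi_++\xi_0+\xi_-$ along $\n^+\oplus\h\oplus\n^-$. Since $\xi_+=\sum\langle f_\alpha,\xi\rangle e_\alpha$ and $\xi_-=\sum\langle e_\alpha,\xi\rangle f_\alpha$, we have $r(\xi,\eta)=\langle\xi_--\xi_+,\eta\rangle$. Therefore
\begin{equation}
\pi_{J,x}^\sharp(\xi)=\xi_+-\xi_-\pmod{\p_x},\qquad\xi\in\n_x. \tag{1.1}
\end{equation}

\begin{stmt}{1.2. Proposition}
For every $x\in G/B^+$,
\[
\im\pi_x^\sharp+\h.x=(\bb^+.x)\cap(\bb^-.x).
\]
\end{stmt}

\begin{proof}
We compare the annihilators of the two sides in $\n_x$. By skew symmetry, the annihilator of $\im\pi_x^\sharp$ is $\ker\pi_x^\sharp$. So by (1.1) the left side has annihilator
\[
A=\{\xi\in\n_x\mid\xi_0=0,\ \xi_+-\xi_-\in\p_x\}.
\]
Since $(\bb^\pm)^\perp=\n^\pm$, the right side has annihilator
\[
A'=(\n_x\cap\n^+)+(\n_x\cap\n^-).
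\]
Clearly $A'\subseteq A$. If $\xi\in A$, then both $\xi_++\xi_-$ and $\xi_+-\xi_-$ lie in $\p_x$. Thus $\xi_+$ and $\xi_-$ are nilpotent elements of the Borel subalgebra $\p_x$. They therefore lie in $\n_x$, and $\xi\in A'$.
\end{proof}

We need two known lemmas on Schubert cells. The facts in the first go back to Deodhar \cite{Deo} and Richardson \cite{Ric}, and the idea of deducing them from the openness of $B^-B^+$ is Richardson's. Recall that $\ol{C_w}=\bigsqcup_{u\le w}C_u$ and $\ol{C^v}=\bigsqcup_{u\ge v}C^u$.

\begin{stmt}{1.3. Lemma}
For $v,w\in W$ one has $\ol{\cB_{v,w}}=\ol{C^v}\cap\ol{C_w}$. The variety $\cB_{v,w}$ is nonempty exactly when $v\le w$. It is then smooth and irreducible, with tangent space $(\bb^+.x)\cap(\bb^-.x)$ at each of its points $x$.
\end{stmt}

\begin{proof}
The set $O=\{(p,q)\in G\times G\mid pq^{-1}\in U^-B^+\}$ is Zariski open and contains the diagonal. Writing $pq^{-1}=ub$ with $u\in U^-$ and $b\in B^+$, define a morphism
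\[
\rho:O\to G/B^+,\qquad\rho(p,q)=u^{-1}pB^+=bqB^+ .
\]
Let $Y$ be the irreducible variety $B^-vB^+\times B^+wB^+$. The two expressions for $\rho$ and the equality $\rho(g,g)=gB^+$ show that $\rho(O\cap Y)=\cB_{v,w}$. Hence $\cB_{v,w}$ is empty or irreducible.

If $gB^+\in\ol{C^v}\cap\ol{C_w}$, then $(g,g)$ lies in $O\cap\ol Y$, which is the closure of $O\cap Y$ in $O$. Applying $\rho$ gives $gB^+\in\ol{\cB_{v,w}}$. The reverse inclusion is obvious.

The set $\ol{C^v}\cap\ol{C_w}$ is projective and $H$-stable. It is therefore nonempty exactly when it contains a fixed point $x_u$, that is, when $v\le u\le w$ for some $u\in W$. Finally, $\bb^++\bb^-=\g$, so $C^v$ and $C_w$ meet transversally. This gives the smoothness and the tangent spaces.
\end{proof}

\begin{stmt}{1.4. Lemma}
Let $v\in\WJ$.

\textup{(a)} The projection $\mu$ maps $C^v$ isomorphically onto the Schubert cell $B^-\mu(x_v)$.

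\textup{(b)} For all $z\in W_J$ one has $B^-vB^+zB^+=B^-vzB^+$.
\end{stmt}

\begin{proof}
The hypothesis means that $v(\Delta_J^+)\subseteq-\Delta^+$.

(a) The two cells are the $U^-$-orbits of $x_v$ and $\mu(x_v)$. The stabilizers are unipotent, hence connected, and their Lie algebras are $\n^-\cap\Ad_v\bb^+$ and $\n^-\cap\Ad_v\p_J^+$. These are equal, because $v$ sends $-\Delta_J^+$ to positive roots.

(b) Write $B^+=(B^+\cap L_J)U_J^+$. The element $v$ conjugates the first factor into $B^-$, and $z$ normalizes the second.
\end{proof}

\para{1.5. Proof of Theorem 0.4(i)}
The cells $B^-\mu(x_v)$ with $v\in\WJ$ partition $G/P_J^+$. By Lemmas 1.3 and 1.4(a), the sets $\cS^J_{v,w}$ with $(v,w)\in\Omega^J$ therefore partition $G/P_J^+$ into nonempty, smooth, irreducible, locally closed, $H$-stable subvarieties, and each map $\mu:\cB_{v,w}\to\cS^J_{v,w}$ is an isomorphism.

Fix $S=\cS^J_{v,w}$, and let $x=\mu(y)$ with $y\in\cB_{v,w}$. Proposition 1.2 and Lemma 1.3 give $\im\pi_y^\sharp+\h.y=T_y\cB_{v,w}$. In particular $\pi_y\in\wedge^2T_y\cB_{v,w}$. Since $\mu$ is $G$-equivariant, the isomorphism $d\mu:T_y\cB_{v,w}\to T_xS$ carries $\pi_y$ to $\pi_{J,x}$ and $\h.y$ to $\h.x$. Hence
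\begin{equation}
\im\pi_{J,x}^\sharp+\h.x=T_xS\qquad\text{for all }x\in S. \tag{1.2}
\end{equation}
By $(*)$, $S$ is a union of leaves. For a leaf $\Lambda\subseteq S$, equation (1.2) says that the action map $H\times\Lambda\to S$ is a submersion. So the $H$-orbits of leaves in $S$ partition it into sets that are open in the classical topology. Being irreducible, $S$ is connected in this topology, and so it is a single orbit of leaves. \qed

\section*{2. Zariski closures via the fibers of the projection}

\para{2.1}
Two standard consequences of the subword description of the Bruhat order are needed. For a simple reflection $s$ one has $B^+wB^+sB^+\subseteq B^+wB^+\cup B^+wsB^+$. Applying this along a reduced word for $z$ gives
\begin{equation}
B^+wB^+zB^+\subseteq\bigcup_{z'\le z}B^+wz'B^+\qquad(w,z\in W). \tag{2.1}
\end{equation}
Next, let $v\in\WJ$, $z\in W_J$ and $z'\le z$. Then $z'\in W_J$ and
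\begin{equation}
vz\le vz'. \tag{2.2}
\end{equation}
To see this, let $w_\circ$ be the longest element of $W$. The element $w_\circ v$ is shortest in its coset, so $w_\circ vz'\le w_\circ vz$ by the subword property, and left multiplication by $w_\circ$ reverses the order.

\para{2.2. Proof of Theorem 0.4(ii)}
Since $\mu$ is proper, Lemma 1.3 gives
\[
\ol{\cS^J_{v,w}}=\mu\big(\ol{C^v}\cap\ol{C_w}\big).
\]
Let $(v',w')\in\Omega^J$ and $x\in\cS^J_{v',w'}$. We must show that $\mu^{-1}(x)$ meets $\ol{C^v}\cap\ol{C_w}$ if and only if (0.1) holds. Since $x$ is the image of a point of $C_{w'}\cap C^{v'}$, we can write
\[
x=gP_J^+\qquad\text{with}\qquad g\in B^+\dot w'\cap B^-v'B^+ .
\]

Suppose that $z$ satisfies (0.1). The point $g\dot zB^+$ of $\mu^{-1}(x)$ lies in $C_{w'z}$ by the choice of $g$, and in $C^{v'z}$ by Lemma 1.4(b). Thus it lies in $\ol{C^v}\cap\ol{C_w}$.

Conversely, every point of $\mu^{-1}(x)$ has the form $gpB^+$ with $p\in B^+zB^+$ for some $z\in W_J$. It lies in $C^{v'z}$ by Lemma 1.4(b), and in $C_{w'z'}$ for some $z'\le z$ by (2.1). If it also lies in $\ol{C^v}\cap\ol{C_w}$, then $v\le v'z$ and $w'z'\le w$. By (2.2) we have $v'z\le v'z'$, so $z'$ satisfies (0.1). \qed

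\section*{3. Levi orbits in compact Hermitian symmetric spaces}

\para{3.1}
From now on $U_J^+$ is abelian, and $o$ denotes the point $eP_J^+$. The group $G$ need not be simple.

We use a part of Kostant's cascade of orthogonal roots \cite{Kos}. Start with $I_1=\Gamma$. As long as $I_i\not\subseteq J$, choose a connected component of the Dynkin diagram $I_i$ that is not contained in $J$, let $\beta_i$ be its highest root, and put
\[
I_{i+1}=\{\alpha\in I_i\mid\alpha(\beta_i^\vee)=0\}.
\]
The sets $I_i$ strictly decrease, so we obtain a finite sequence $\beta_1,\dots,\beta_k$ in $\Delta^+\setminus\Delta_J$. For a root $\beta$, let $G_\beta$ be the subgroup generated by the root subgroups for $\pm\beta$. Set
\[
\Sigma=G_{\beta_1}\cdots G_{\beta_k}\,o\subseteq G/P_J^+ .
\]
Finally, fix a compact real form $G_c$ of $G$ whose conjugation $\sigma:\g\to\g$ interchanges $\g_\alpha$ and $\g_{-\alpha}$ for all $\alpha$, and let $K=G_c\cap L_J$.

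\begin{stmt}{3.2. Theorem}
If $U_J^+$ is abelian, then:

\textup{(a)} $\pi_J=-\chi(r_J)$;

\textup{(b)} $\pi_J$ vanishes at every point of $\Sigma$;

\textup{(c)} $K\Sigma=G/P_J^+$, so that every $L_J$-orbit meets $\Sigma$.
\end{stmt}

For simple $G$, the sequence $(\beta_i)$ is the one fixed in \cite[\S4.5]{GY}. The base points of \cite{RRS} attached to it are
\[
\dot s_{\beta_1}\cdots\dot s_{\beta_t}\,u_{t+1}\cdots u_s\,o,\qquad 0\le t\le s\le k,
\]
where $s_\beta$ is the reflection in $\beta$ and $1\ne u_j\in\exp\g_{-\beta_j}$. They lie in the $H$-stable set $\Sigma$, so (b) contains the vanishing statement of \cite[Theorem 4.6]{GY}. Part (c) is a form of the classical polysphere theorem; see \cite{Wo}.

Both (a) and (b) rest on the next lemma.

\begin{stmt}{3.3. Lemma}
For $h\in\h$ let $c_h=\sum_{\alpha\in\Delta^+}\alpha(h)\,e_\alpha\wedge f_\alpha$. Then $\chi(c_h)=0$ on $G/P_J^+$.
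\end{stmt}

\begin{proof}
In the notation of \S1.1, $c_h(\xi,\eta)=-\langle[h,\xi],\eta\rangle=-\langle h,[\xi,\eta]\rangle$. This form vanishes on each $\n_x$, because $\n_x$ is abelian.
\end{proof}

\para{3.4. Proof of Theorem 3.2(a)}
Choose $h_J\in\h$ on which the roots in $J$ take the value $0$ and those in $\Gamma\setminus J$ take the value $1$. The $e_\alpha$ with $\alpha(h_J)\le1$ span a subalgebra, since those with $\alpha(h_J)=1$ lie in $\n_J^+$ and commute. This subalgebra contains the simple root vectors, so it is $\n^+$. Thus
\begin{equation}
\alpha(h_J)=0\quad(\alpha\in\Delta_J^+),\qquad\alpha(h_J)=1\quad(\alpha\in\Delta^+\setminus\Delta_J). \tag{3.1}
\end{equation}
Consequently $r=r_J+c_{h_J}$, and Lemma 3.3 applies. \qed

\para{3.5}
Parts (b) and (c) are proved by induction on $k$. If $k=0$, then $G/P_J^+$ is a point. Let $k\ge1$, and write $\beta=\beta_1$ and $I=I_2$. Since $\beta$ is the highest root of a component of $\Delta$, we have $\alpha(\beta^\vee)\in\{0,1\}$ for all positive roots $\alpha\ne\beta$ \cite[Ch.~VI, \S1.8, Proposition 25]{Bou}. Hence, for $\alpha\in\Delta^+$,
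\begin{equation}
\alpha(\beta^\vee)=\begin{cases}0&\text{if }\alpha\in\Delta_I^+,\\ 2&\text{if }\alpha=\beta,\\ 1&\text{otherwise.}\end{cases} \tag{3.2}
\end{equation}

Let $G'$ be the derived group of $L_I$. For $\alpha\in\Delta_I^+$, neither $\beta+\alpha$ nor $\beta-\alpha=s_\alpha(\beta+\alpha)$ is a root. Therefore \emph{$G'$ commutes with $G_\beta$}.

The stabilizer of $o$ in $G'$ is the standard parabolic subgroup of type $I\cap J$. Its unipotent radical lies in $U_J^+$ and so is abelian. For the restricted invariant form, $G'$ has $r$-matrix $r_I$. The data of \S3.1 for the flag variety $G'o$ may be taken to be $\beta_2,\dots,\beta_k$ and $K'=K\cap G'$. Put $\Sigma'=G_{\beta_2}\cdots G_{\beta_k}\,o$, so that $\Sigma=G_\beta\Sigma'$. The induction hypothesis reads
\begin{equation}
\chi(r_I)=0\ \text{ on }\Sigma',\qquad K'\Sigma'=G'o. \tag{3.3}
\end{equation}

\para{3.6. Proof of Theorem 3.2(b)}
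By (3.2),
\[
r=c_{\beta^\vee}+r_I-e_\beta\wedge f_\beta .
\]
We check that each of the three terms gives the zero bivector at the points of $\Sigma$. For the first, this is Lemma 3.3. The field $\chi(r_I)$ vanishes on $\Sigma'$ by (3.3) and is $G_\beta$-invariant, so it vanishes on $G_\beta\Sigma'=\Sigma$. For the third, the Borel subgroup $B^+\cap G_\beta$ of $G_\beta$ fixes $o$ and commutes with $G'$, so it fixes $\Sigma'$ pointwise. Thus $\Sigma$ is a union of $G_\beta$-orbits of dimension at most one. The fields $\chi(e_\beta)$ and $\chi(f_\beta)$ are tangent to these orbits, so their wedge product vanishes on $\Sigma$. \qed

\para{3.7. Proof of Theorem 3.2(c)}
We imitate the variational proof of the singular value decomposition. By (3.3), and since $K'$ commutes with $G_\beta$,
\[
K\Sigma=KG_\beta K'\Sigma'=KG_\beta G'o .
\]
This set is compact, because $K$ is compact and a Borel subgroup of $G_\beta\times G'$ fixes $o$. So it suffices to show that it contains the dense cell $\exp(\n_J^-)o$. As $K$ fixes $o$, this follows once we show that every $y\in\n_J^-$ has a $K$-conjugate in $\CC f_\beta+\Lie G'$.

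Replace $y$ by a $K$-conjugate for which $|\langle y,e_\beta\rangle|$ is largest. The function
\[
\varphi:K\to\CC,\qquad\varphi(g)=\langle y,\Ad_ge_\beta\rangle
\]
then has maximal modulus at the identity, so its differential there is not onto $\CC$.

Let $\gamma\in\Delta^+\setminus\Delta_J$ with $\gamma\ne\beta$ and $\gamma\notin\Delta_I$. By (3.2), $\alpha=\beta-\gamma=-s_\beta(\gamma)$ is a root. It is positive because $\beta$ is highest, and it lies in $\Delta_J$ by (3.1). For $\xi\in\g_{-\alpha}$ we therefore have $\xi+\sigma\xi\in\Lie K$ and $[\sigma\xi,e_\beta]=0$, whence
\[
d\varphi(\xi+\sigma\xi)=\langle y,[\xi,e_\beta]\rangle .
\]
As $\xi$ varies, $[\xi,e_\beta]$ runs over $\CC e_\gamma$. Since $d\varphi$ is not onto, the coefficient $\langle y,e_\gamma\rangle$ of $f_\gamma$ in $y$ is zero. This holds for all such $\gamma$, so $y\in\CC f_\beta+\Lie G'$. \qed

\para{3.8. Proof of Theorem 0.4(iii)}
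By Theorem 3.2(a), $\im\pi_J^\sharp$ is everywhere tangent to the $L_J$-orbits. By $(*)$, these orbits are complete Poisson subvarieties. By Theorem 3.2, each of them contains a point $x$ with $\chi(r_J)_x=-\pi_{J,x}=0$. The differential at $l\in L_J$ of the orbit map $L_J\to L_Jx$ sends $\pi_{L_J}=r_J^L-r_J^R$ to
\[
l_*\big(\chi(r_J)_x\big)-\chi(r_J)_{lx}=\pi_{J,lx}.
\]
The orbit map is thus a surjective Poisson submersion from $(L_J,\pi_{L_J})$ onto $(L_Jx,\pi_J)$. \qed

\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{BGY} K. A. Brown, K. R. Goodearl and M. Yakimov, \emph{Poisson structures on affine spaces and flag varieties. I. Matrix affine Poisson space}, Adv. Math. \textbf{206} (2006), 567--629.

\bibitem{CMY} \'E. Casbi, A. Masoomi and M. Yakimov, \emph{The Poisson degeneracy locus of a flag variety}, arXiv:2401.04833.

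\bibitem{Deo} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem{EL} S. Evens and J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 347--379.

\bibitem{GaY} Q. R. Gashi and M. Yakimov, \emph{Powers of projective lines inside full flag varieties}, arXiv:2611.19443.

\bibitem{GY} K. R. Goodearl and M. Yakimov, \emph{Poisson structures on affine spaces and flag varieties. II. General case}, arXiv:math/0509075; Trans. Amer. Math. Soc. \textbf{361} (2009), 5753--5780. Numbering refers to the arXiv version.

\bibitem{KLS} A. Knutson, T. Lam and D. E. Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem{Kos} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012), 605--620.

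\bibitem{LM} J.-H. Lu and V. Mouquin, \emph{On the $T$-leaves of some Poisson structures related to products of flag varieties}, arXiv:1511.02559.

\bibitem{LY} J.-H. Lu and M. Yakimov, \emph{Group orbits and regular partitions of Poisson manifolds}, Comm. Math. Phys. \textbf{283} (2008), 729--748.

\bibitem{Lus} G. Lusztig, \emph{Total positivity in partial flag manifolds}, Represent. Theory \textbf{2} (1998), 70--78.

\bibitem{Ric} R. W. Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\bibitem{RRS} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. \textbf{110} (1992), 649--671.

\bibitem{Rie} K. Rietsch, \emph{Closure relations for totally nonnegative cells in $G/P$}, Math. Res. Lett. \textbf{13} (2006), 775--786.

\bibitem{Sp} T. A. Springer, \emph{Intersection cohomology of $B\times B$-orbit closures in group compactifications}, J. Algebra \textbf{258} (2002), 71--111.

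\bibitem{Wo} J. A. Wolf, \emph{Fine structure of Hermitian symmetric spaces}, in: Symmetric Spaces, Marcel Dekker, New York, 1972, 271--357.

\bibitem{Y1} M. Yakimov, \emph{Cyclicity of Lusztig's stratification of Grassmannians and Poisson geometry}, arXiv:0902.2181.

\bibitem{Y2} M. Yakimov, \emph{Weak splittings of quotients of Drinfeld and Heisenberg doubles}, arXiv:1402.0883.

\end{thebibliography}

\end{document}
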